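# A short proof of the weak reflection principle for Lévy processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bayraktar and Nadtochiy showed that a spectrally negative Lévy process with a Brownian component has a weak symmetry: a payoff supported below the starting point can be exchanged for one supported above it, with the same expectation at every time. In this paper, we give a short, self-contained proof of their theorem, including the rates of convergence. The kernel of the weak symmetry mapping is the logarithmic derivative of a divided difference of the Laplace exponent. Writing this divided difference as an average gives all the estimates, and a single residue gives the equality of expectations. Scale functions and Laplace transforms in time are not needed, and a tail condition in the original theorem turns out to be superfluous. One error bound in the original statement fails for small truncation levels combined with large times. We give a counterexample and prove the corrected bound.

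## 1. Introduction

### 1.1. Classical reflection principle and its applications

Let us first recall how reflection is used for a Brownian motion $B$. Fix $x<0$, let $\tau$ be the first time at which $x+B$ reaches zero, and let $h$ be a bounded measurable function that vanishes on $[0,\infty)$. Its mirror image $g(y)=h(-y)$ vanishes on $(-\infty,0]$ and satisfies $\mathbb E g(B_t)=\mathbb E h(B_t)$ for every $t>0$. Restarting the process at $\tau$, we find that

$$
\mathbb E\big(h(x+B_T)\mathbf 1_{\{\tau>T\}}\big)=\mathbb E\,(h-g)(x+B_T). \tag{1}
$$

When $h$ is an indicator, (1) gives the joint law of Brownian motion and its maximum. In financial terms, it says that the European claim with payoff $h-g$ is a static hedge for the up-and-out option with payoff $h$.

### 1.2. Weak reflection principle

The explicit form of $g$ plays no role in this argument. Suppose that $X$ is a Lévy process without positive jumps, so that it cannot overshoot the barrier. Subject to integrability, (1) holds for $X$ as soon as $g$ is supported in $[0,\infty)$ and

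$$
\mathbb E g(X_t)=\mathbb E h(X_t)\qquad\text{for all }t>0. \tag{2}
$$

Following Bayraktar and Nadtochiy [1], we call $h\mapsto g$ the *weak symmetry mapping*, and its use in (1) the *weak reflection principle*. The problem is to show that such a $g$ exists and to compute it.

### 1.3. Prior results

For Brownian motion with drift, the mapping has the form $g(y)=e^{\alpha y}h(-y)$; see Carr and Chou [3] and, for extensions, Carr and Lee [4]. Carr and Nadtochiy [5] construct it for time-homogeneous diffusions, and Imamura [8] treats Markov chains on $\mathbb Z^d$. For spectrally negative Lévy processes, the construction is Theorem 1 of [1]. We know of no other proof of that theorem.

The proof in [1] takes the Laplace transform of (2) in time, expresses the resolvent through scale functions, and inverts the resulting transform in space. Its main difficulty is a lower bound for $|\psi(\lambda)-\psi(w)|$, where $\psi$ is the Laplace exponent and $\lambda,w$ range over two vertical lines. Five lemmas are devoted to this bound. They expand the real and imaginary parts and compare the error terms region by region.

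We work instead with the factorization

$$
\psi(\lambda)-\psi(w)=(\lambda-w)Q(\lambda,w),\qquad Q(\lambda,w)=\int_0^1\psi'\big(w+s(\lambda-w)\big)\,ds. \tag{3}
$$

The lower bound comes from two observations: $Q(\lambda,w)$ has positive real part, and $Q(\bar w,w)$ is real. The first also shows that $\psi$ maps a vertical line to a contour that goes once around $\psi(w)$. We can therefore verify (2) directly, at each fixed time, by computing a residue.

The ingredients have classical sources. For large real $w$, (3) is the Wiener–Hopf factorization of a spectrally negative process [2, Chapter VII]. As a function of two variables, the divided difference appears as the exponent of a bivariate subordinator in the study of Lévy trees [6]. Averaging a derivative of positive real part along a segment is the idea of the Noshiro–Warschawski univalence criterion [7, Chapter 2], and our contour integral is of Hankel's type. From [1] we take the formula for $g$ and the space of test functions. We also follow [1] in the routine steps of closing a contour to find the support, integrating by parts for the pointwise rate, and applying Plancherel's theorem. No result of these works is used in the proof.

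The paper is arranged as follows. Section 2.1 sets up the problem, Section 2.2 states three lemmas, and Section 2.3 states the theorem and compares it with the original. Section 3 gives examples, and Section 4 concludes. The lemmas are proved in Appendix A and the theorem in Appendix B.

## 2. Weak symmetry of spectrally negative Lévy processes

### 2.1. Problem formulation

Let $X$ be a Lévy process with $X_0=0$ and Laplace exponent

$$
\psi(\lambda)=\mu\lambda+\frac{\sigma^2}{2}\lambda^2+\int_{-\infty}^0\big(e^{\lambda x}-1-\lambda x\big)\,\Pi(dx).
$$

Our two standing assumptions correspond to Assumptions 1 and 3 of [1].

**Assumption 1.** We have $\mu\in\mathbb R$, $\sigma>0$ and, for some $\zeta\ge0$,

$$
\int_{-\infty}^0x^2\,\Pi(dx)<\infty,\qquad\int_{-\infty}^{-1}|x|e^{-\zeta x}\,\Pi(dx)<\infty .
$$

**Assumption 2.** The function $h$ vanishes on $[0,\infty)$, and there is $\hat h\in L^1(\mathbb R)\cup L^2(\mathbb R)$ such that

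$$
e^{\zeta x}h(x)=\int_{\mathbb R}e^{-ixz}\hat h(z)\,dz\qquad\text{for almost every }x .
$$

If $\hat h\notin L^1$, the transform is taken in the $L^2$ sense.

We write $\|\hat h\|_*=\|\hat h\|_1\wedge\|\hat h\|_2$. By the standard formula for exponential moments [9, Theorem 25.17], $\mathbb E e^{\lambda X_t}=e^{t\psi(\lambda)}$ whenever $\operatorname{Re}\lambda\ge-\zeta$. Since $\psi(v)\to\infty$ as $v\to\infty$, we can fix a number $\gamma$ such that

$$
\gamma>0,\qquad\psi(\gamma)>\psi(-\zeta). \tag{4}
$$

The letters $c$ and $C$ denote positive constants that depend only on $\mu,\sigma,\Pi,\zeta,\gamma$ and may change from line to line. From now on,

$$
\lambda=v+iu,\qquad w=-\zeta-iz,\qquad u,z\in\mathbb R .
$$

The candidate for $g$ proposed in [1] is the limit, as $r\to\infty$, of

$$
g_r(x)=\frac1{2\pi}\int_{-r}^re^{(\gamma+iu)x}F(\gamma+iu)\,du, \tag{5}
$$

where

$$
F(\lambda)=\int_{\mathbb R}k(\lambda,w)\,\hat h(z)\,dz,\qquad k(\lambda,w)=\frac{\psi'(\lambda)}{\psi(\lambda)-\psi(w)}-\frac1{\lambda-w}. \tag{6}
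$$

Lemma 2 below shows that these expressions are well defined. The limit is taken in $\mathcal D^*$, the dual of the space $\mathcal D$ of functions $\phi\in C^3(\mathbb R)$ for which the seminorms

$$
\sup_{x\in\mathbb R}\big|e^{jx}\phi^{(n)}(x)\big|,\qquad n=0,1,2,3,\quad j=0,1,2,\dots,
$$

are finite. These seminorms define the topology of $\mathcal D$.

### 2.2. A priori estimates

The first lemma collects direct consequences of the formula for $\psi$.

**Lemma 1.** *Let Assumption 1 hold.*

(a) *For $t>0$ and $v\ge-\zeta$, we have $|e^{t\psi(v+iu)}|\le e^{t\psi(v)-t\sigma^2u^2/2}$. The variable $X_t$ has a density $p_t\in\mathcal D$, with $e^{-\zeta x}p_t(x)\in L^1\cap L^2$, and*

$$
p_t(x)=\frac1{2\pi}\int_{\mathbb R}e^{t\psi(v+iu)-(v+iu)x}\,du. \tag{7}
$$

(b) *For every $\varepsilon>0$ there is a constant $C_\varepsilon$ such that, whenever $\operatorname{Re}a,\operatorname{Re}b\ge-\zeta$,*

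$$
\operatorname{Re}\psi'(a)\ge\psi'(\operatorname{Re}a), \tag{8}
$$

$$
|\psi'(a)-\psi'(b)-\sigma^2(a-b)|\le\varepsilon|a-b|+C_\varepsilon . \tag{9}
$$

The next lemma replaces Lemmas 1–6 of [1]. It rests on the identity $k=\partial_\lambda Q/Q$, obtained by taking the logarithmic derivative of (3).

**Lemma 2.** *Let Assumption 1 and (4) hold. For $\operatorname{Re}\lambda\ge\gamma$ and $\operatorname{Re}w=-\zeta$,*

$$
\operatorname{Re}Q(\lambda,w)\ge c,\qquad|Q(\lambda,w)|\ge c\,|\lambda-\bar w|, \tag{10}
$$

$$
|k(\lambda,w)|\le\frac{C}{1+|u-z|},\qquad|\partial_\lambda k(\lambda,w)|\le\frac{C}{1+(|u|-|z|)^2}. \tag{11}
$$

*Moreover, for fixed $w$, we have $Q(\lambda,w)\sim\sigma^2\lambda/2$ as $|\lambda|\to\infty$.*

The last lemma is the weak symmetry relation for the single payoff $e^{wx}\mathbf 1_{\{x<0\}}$.

**Lemma 3.** *Let Assumption 1 and (4) hold. For $t>0$ and $\operatorname{Re}w=-\zeta$,*

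$$
\frac1{2\pi}\int_{\mathbb R}e^{t\psi(\gamma+iu)}\,k(\gamma+iu,w)\,du=\int_{-\infty}^0e^{wx}p_t(x)\,dx .
$$

### 2.3. Main results

**Theorem 1.** *Let Assumptions 1 and 2 hold, let $\gamma$ satisfy (4), and define $g_r$ by (5).*

(i) *The functions $g_r$ converge weakly, as $r\to\infty$, to an element $g\in\mathcal D^*$ supported in $[0,\infty)$, and*

$$
\langle g,p_t\rangle=\mathbb E h(X_t)\qquad\text{for all }t>0 .
$$

*For all $r>0$ and $t>0$,*

$$
|\langle g-g_r,p_t\rangle|\le C\|\hat h\|_*\,e^{t\psi(\gamma)}\int_r^\infty e^{-t\sigma^2u^2/2}\,du. \tag{12}
$$

*In particular, with $c_1=C$ and $c_2=\sigma^2/4$,*

$$
|\langle g-g_r,p_t\rangle|\le c_1\|\hat h\|_*\int_r^\infty u\,e^{-c_2tu^2}\,du \tag{13}
$$

*for all $t>0$ and all $r\ge r_0:=1+2|\psi(\gamma)|^{1/2}/\sigma$. The bound (13) also holds for all $r>0$ and $t\in(0,T]$, with $c_1$ depending in addition on $T$.*

(ii) *If $\hat h\in L^1$, then on $(0,\infty)$ the functional $g$ is a continuous function with $|g(x)|\le C\|\hat h\|_1e^{\gamma x}/x$. For all $r>0$ and $x>0$,*

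$$
|g(x)-g_r(x)|\le C\,\frac{e^{\gamma x}}{x}\Big(\frac{\|\hat h\|_1}{r}+\int_{|z|>r/2}|\hat h(z)|\,dz\Big). \tag{14}
$$

(iii) *If $\hat h\in L^1$, then $g$ is a function on all of $\mathbb R$, with $e^{-\gamma x}g(x)\in L^2$. It is locally integrable, continuous on $\mathbb R\setminus\{0\}$, and of at most exponential growth, and*

$$
\mathbb E g(X_t)=\mathbb E h(X_t)\qquad\text{for all }t>0 .
$$

**Remark 1.** Every $\gamma$ allowed in [1] satisfies (4). Indeed, [1] takes $\gamma>R_1>0$, where one of the defining properties of $R_1$ is that $\psi(v+iu)\neq\psi(-\zeta-iz)$ for all $v\ge R_1$ and $u,z\in\mathbb R$. Taking $u=z=0$ and using $\psi(v)\to\infty$, we get $\psi(v)>\psi(-\zeta)$ for all $v\ge R_1$.

In [1], the bound (14) is stated only for large $r$. The third assertion is proved there under the further hypothesis $\int_0^\infty\big(\int_{|z|>u}|\hat h(z)|\,dz\big)^2du<\infty$, which we do not need.

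**Remark 2.** In [1], the bound (13) is stated for all $r>0$ and $t>0$ at once, with $c_1,c_2$ independent of both. In that form it is false even for Brownian motion, as Section 3 shows. Part (i) proves it except when $r<r_0$ and $t>T$ simultaneously, and (12) holds without restriction. All other assertions of [1, Theorem 1] are contained in Theorem 1 unchanged.

The same estimates give Corollary 2 of [1], in which both integrals are truncated.

**Corollary 1.** *In the setting of Theorem 1(ii), define $g_{r,R}$ like $g_r$, but with the integral in (6) restricted to $|z|\le R$. Then, for all $r,R,x>0$,*

$$
|g(x)-g_{r,R}(x)|\le C\,\frac{e^{\gamma x}}{x}\Big(\frac{\|\hat h\|_1}{r}+\int_{|z|>(r/2)\wedge R}|\hat h(z)|\,dz\Big).
$$

## 3. Examples

Consider first a Brownian motion with drift, so that $\Pi=0$. Then

$$
Q(\lambda,w)=\mu+\frac{\sigma^2}{2}(\lambda+w),\qquad k(\lambda,w)=\frac1{\lambda+w+2\mu/\sigma^2}.
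$$

Condition (4) says exactly that the pole of $k(\cdot,w)$ lies to the left of the line $\operatorname{Re}\lambda=\gamma$. For $\hat h\in L^1$, Fubini's theorem shows that $F$ is the Laplace transform of $g(x)=e^{-2\mu x/\sigma^2}h(-x)$, which is the mapping of [3].

Next, we justify Remark 2. Let $X=B$ be a standard Brownian motion and let $\zeta=0$. Take a nonzero smooth $h\ge0$ with compact support in $(-\infty,0)$. Suppose that, for some $\gamma,c_1,c_2>0$, the bound (13) held for all $r,t>0$. For fixed $t$, (5) gives $\langle g_r,p_t\rangle\to0$ as $r\downarrow0$. We would thus obtain

$$
\mathbb E h(B_t)\le\frac{c_1\|\hat h\|_*}{2c_2t}\qquad\text{for all }t>0 .
$$

This is impossible, because $\sqrt{2\pi t}\;\mathbb E h(B_t)\to\int h(x)\,dx>0$ as $t\to\infty$.

Finally, let $X$ satisfy Assumption 1 with $\zeta>0$, and let $h=\mathbf 1_{(-\infty,K]}$ with $K<0$. In [1], the image of this payoff is treated as a generalized function. Here

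$$
\hat h(z)=\frac{e^{K(\zeta+iz)}}{2\pi(\zeta+iz)},
$$

so both $\hat h$ and $(1+|\cdot|)^{-1}$ belong to $L^{4/3}$. By (11) and Young's inequality, $F(\gamma+i\,\cdot)\in L^2$. The Plancherel argument in Step 4 of Appendix B then shows that $g$ is a locally integrable function, with $\mathbb E g(X_t)=\mathbb P(X_t\le K)$ for all $t>0$.

## 4. Summary and extensions

We have derived the weak symmetry of spectrally negative Lévy processes from the average (3). The proof separates the roles of the two structural hypotheses. The absence of positive jumps gives (8), and with it the positivity of $\operatorname{Re}Q$ and the analyticity of $k$ in a half-plane. The Brownian component gives the linear growth of $Q$ and the Gaussian decay of $e^{t\psi}$ on vertical lines.

The bound $\operatorname{Re}Q\ge c$ uses (4) but not $\sigma>0$, so it may be a starting point for processes without a Brownian component. The growth estimates would have to be replaced in that case, and we do not pursue it here.

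## Appendix A

**Proof of Lemma 1.** (a) The bound on $|e^{t\psi}|$ follows from

$$
\operatorname{Re}\psi(v+iu)-\psi(v)=-\frac{\sigma^2u^2}{2}+\int e^{vx}(\cos ux-1)\,\Pi(dx)\le-\frac{\sigma^2u^2}{2}.
$$

Fourier inversion for the finite measure $e^{vx}\,\mathbb P(X_t\in dx)$ now gives (7). Differentiating under the integral, we see that $e^{vx}p_t^{(n)}(x)$ is bounded for every $n\ge0$ and $v\ge-\zeta$. Hence $p_t\in\mathcal D$. The function $e^{-\zeta x}p_t(x)$ is bounded and integrable, so it also lies in $L^2$.

(b) For $x<0$ and $\operatorname{Re}a,\operatorname{Re}b\ge-\zeta$,

$$
|e^{ax}-e^{bx}|\le e^{-\zeta x}\min\big(|x|\,|a-b|,\,2\big). \tag{15}
$$

By Assumption 1 and dominated convergence, the derivative

$$
\psi'(a)=\mu+\sigma^2a+\int|x|\,(1-e^{ax})\,\Pi(dx)
$$

is therefore continuous on the closed half-plane $\operatorname{Re}a\ge-\zeta$. It is increasing for real $a$, and (8) follows from $\operatorname{Re}e^{ax}\le e^{x\operatorname{Re}a}$.

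To obtain (9), choose $\delta>0$ with $\int_{(-\delta,0)}x^2e^{-\zeta x}\,\Pi(dx)\le\varepsilon$. Use the first bound in (15) for $x>-\delta$ and the second for $x\le-\delta$. This gives (9) with $C_\varepsilon=2\int_{(-\infty,-\delta]}|x|e^{-\zeta x}\,\Pi(dx)$. ∎

**Proof of Lemma 2.** Write $Q=Q(\lambda,w)$, and let primes denote derivatives in $\lambda$. By (3), (8), the monotonicity of $\psi'$ and (4),

$$
\operatorname{Re}Q\ge Q(v,-\zeta)\ge Q(\gamma,-\zeta)=\frac{\psi(\gamma)-\psi(-\zeta)}{\gamma+\zeta}=:m>0 .
$$

Next, we compare $Q$ with $Q(\bar w,w)$. In the two averages, the arguments of $\psi'$ differ by $s(\lambda-\bar w)$. Integrating (9) over $s\in[0,1]$, we get

$$
\Big|Q-Q(\bar w,w)-\frac{\sigma^2}{2}(\lambda-\bar w)\Big|\le\frac\varepsilon2|\lambda-\bar w|+C_\varepsilon . \tag{16}
$$

Since $\varepsilon$ is arbitrary, $Q\sim\sigma^2\lambda/2$ for fixed $w$.

The number $Q(\bar w,w)$ is real, because $\psi'(\bar a)=\overline{\psi'(a)}$ and the segment $[w,\bar w]$ is symmetric about the real axis. By (8), it equals $\psi'(-\zeta)+\rho$ for some $\rho\ge0$. As $\operatorname{Re}(\lambda-\bar w)>0$, adding $\rho$ to $\sigma^2(\lambda-\bar w)/2$ does not decrease its modulus. Hence (16), with $\varepsilon=\sigma^2/2$, yields

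$$
\frac{\sigma^2}{4}|\lambda-\bar w|\le|Q|+C\le\Big(1+\frac Cm\Big)|Q| .
$$

This proves (10).

Differentiating the factorization in (3) twice gives

$$
(\lambda-w)Q'=\psi'(\lambda)-Q,\qquad(\lambda-w)Q''=\psi''(\lambda)-2Q' .
$$

Since $Q$ is an average of $\psi'$ over $[w,\lambda]$, (9) shows that $|\psi'(\lambda)-Q|\le C|\lambda-w|+C$. As $|\lambda-w|\ge\gamma$, we get $|Q'|\le C$. Also $|\psi''(\lambda)|\le\sigma^2+\int x^2\,\Pi(dx)$, so $|Q''|\le C/|\lambda-w|$. From $k=Q'/Q$, $k'=Q''/Q-k^2$ and (10), we conclude that

$$
|k|\le\frac{C}{|\lambda-\bar w|},\qquad|k'|\le\frac{C}{|\lambda-w|\,|\lambda-\bar w|}+\frac{C}{|\lambda-\bar w|^2}.
$$

Finally, $\lambda-\bar w=v+\zeta+i(u-z)$ and $\lambda-w=v+\zeta+i(u+z)$, where $v+\zeta\ge\gamma$ and $|u\pm z|\ge\big||u|-|z|\big|$. This gives (11). ∎

**Proof of Lemma 3.** Let $\lambda=\gamma+iu$. Both terms of $k$ in (6) are bounded in $u$, by (11), so Lemma 1(a) allows us to integrate them separately.

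For the first term, consider the curve

$$
q(u)=\psi(\lambda)-\psi(w)=(\lambda-w)\,Q(\lambda,w).
$$

Both factors have positive real part, so the sum of their principal arguments is a continuous branch of $\arg q(u)$. As $u\to\pm\infty$, the factors are asymptotic to $iu$ and $i\sigma^2u/2$, respectively. Hence $\arg q(u)\to\pm\pi$ and $q(u)\sim-\sigma^2u^2/2$.

Close the arc $\{q(u):|u|\le r\}$ by the segment from $q(r)$ to $q(-r)$. For large $r$, this segment has length $O(r^2)$ and lies in the half-plane $\operatorname{Re}q\le-\sigma^2r^2/4$. The argument changes by $2\pi+o(1)$ along the arc, and by less than $\pi$ in absolute value along the segment. The closed curve therefore winds once around the origin, and the integral of $e^{tq}/q$ over it equals $2\pi i$. The contribution of the segment tends to zero as $r\to\infty$. Since $dq=i\psi'(\lambda)\,du$, we obtain

$$
\frac1{2\pi}\int_{\mathbb R}\frac{e^{t\psi(\lambda)}\psi'(\lambda)}{\psi(\lambda)-\psi(w)}\,du=e^{t\psi(w)}=\int_{\mathbb R}e^{wx}p_t(x)\,dx .
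$$

For the second term, we write $1/(\lambda-w)=\int_0^\infty e^{(w-\lambda)x}\,dx$. Fubini's theorem and (7) give

$$
\frac1{2\pi}\int_{\mathbb R}\frac{e^{t\psi(\lambda)}}{\lambda-w}\,du=\int_0^\infty e^{wx}p_t(x)\,dx .
$$

Subtracting the two identities proves the lemma. ∎

## Appendix B

**Proof of Theorem 1.** Steps 1 and 2 prove (i), Step 3 proves (ii), and Step 4 proves (iii). Throughout, $f(u)=F(\gamma+iu)$.

*Step 1.* We construct $g$ and find its support. By (11), the $L^\infty$ and $L^2$ norms of $z\mapsto k(\lambda,w)$ are bounded uniformly over $\operatorname{Re}\lambda\ge\gamma$. Hence

$$
|F(\lambda)|\le C\|\hat h\|_*,\qquad\operatorname{Re}\lambda\ge\gamma . \tag{17}
$$

Locally in $\lambda$, the integrand in (6) is dominated by a multiple of the integrable function $|\hat h(z)|/(1+|z|)$. Thus $F$ is continuous in this half-plane and analytic in its interior.

For $\phi\in\mathcal D$, the function $\tilde\phi(\lambda)=\int e^{\lambda x}\phi(x)\,dx$ is analytic in $\operatorname{Re}\lambda>0$. Three integrations by parts give

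$$
|\tilde\phi(\lambda)|\le|\lambda|^{-3}\int_{\mathbb R}e^{vx}|\phi'''(x)|\,dx . \tag{18}
$$

For $v=\gamma$, the last integral is controlled by two seminorms of $\phi$, one with $j=0$ and one with $j>\gamma$. Consequently,

$$
\langle g,\phi\rangle:=\frac1{2\pi}\int_{\mathbb R}f(u)\,\tilde\phi(\gamma+iu)\,du \tag{19}
$$

defines an element of $\mathcal D^*$. By Fubini's theorem, $\langle g_r,\phi\rangle$ is the same integral taken over $[-r,r]$. Hence $g_r\in\mathcal D^*$ and $g_r\to g$ weakly.

If $\phi$ vanishes on $[0,\infty)$, then (17) and (18) give $F(\lambda)\tilde\phi(\lambda)=O(|\lambda|^{-3})$ in the whole half-plane $\operatorname{Re}\lambda\ge\gamma$. Closing the contour in (19) by large semicircles on the right, we get $\langle g,\phi\rangle=0$. So $g$ is supported in $[0,\infty)$.

*Step 2.* We take $\phi=p_t$, for which $\tilde\phi=e^{t\psi}$. By (11) and Lemma 1(a), the double integral obtained by inserting (6) into (19) converges absolutely. Integrating first in $u$ and applying Lemma 3, we find

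$$
\begin{aligned}
\langle g,p_t\rangle&=\int_{\mathbb R}\hat h(z)\int_{-\infty}^0e^{-izx}\,e^{-\zeta x}p_t(x)\,dx\,dz\\
&=\int_{-\infty}^0\big(e^{\zeta x}h(x)\big)\big(e^{-\zeta x}p_t(x)\big)\,dx=\mathbb E h(X_t).
\end{aligned}
$$

The second equality is Fubini's theorem if $\hat h\in L^1$, and Parseval's formula if $\hat h\in L^2$. Both apply because $e^{-\zeta x}p_t(x)\in L^1\cap L^2$. The last equality holds because $h$ vanishes on $[0,\infty)$.

The difference $\langle g-g_r,p_t\rangle$ is the part of (19) with $|u|>r$, so (12) follows from (17) and Lemma 1(a). For $u\ge r_0$ we have $u\ge1$ and $\psi(\gamma)\le\sigma^2u^2/4$, and hence

$$
e^{t\psi(\gamma)-t\sigma^2u^2/2}\le u\,e^{-t\sigma^2u^2/4}.
$$

This gives (13) for $r\ge r_0$. If $r<r_0$ and $t\le T$, the integral of the left-hand side over $[r,r_0]$ is at most $r_0e^{T|\psi(\gamma)|}$. The integral in (13) is at least $\int_{r_0}^\infty ue^{-T\sigma^2u^2/4}\,du>0$, so this contribution can be absorbed into $c_1$.

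*Step 3.* Let $\hat h\in L^1$. By (11) and dominated convergence, $f$ is continuously differentiable and tends to zero at $\pm\infty$. Set $V(r)=\int_{|u|>r}|f'(u)|\,du$ for $r\ge0$. The integral

$$
\int_{|u|>r}\frac{du}{1+(|u|-|z|)^2}
$$

is at most $2\pi$ for every $z$, and at most $4/r$ when $r>0$ and $|z|\le r/2$. Therefore, by (11),

$$
V(0)\le C\|\hat h\|_1,\qquad V(r)\le C\Big(\frac{\|\hat h\|_1}{r}+\int_{|z|>r/2}|\hat h(z)|\,dz\Big). \tag{20}
$$

Now let $0\le r<r'$ and $x>0$, and integrate $e^{iux}f(u)$ by parts over $r\le|u|\le r'$. Since $|f(u)|\le V(r)$ for $|u|\ge r$, each of the four boundary terms is at most $V(r)/x$ in modulus, and so is the remaining integral. Thus

$$
|g_{r'}(x)-g_r(x)|\le\frac5{2\pi}\,\frac{e^{\gamma x}}{x}\,V(r). \tag{21}
$$

As $V(r)\to0$, the functions $g_r$ converge locally uniformly on $(0,\infty)$. Their limit is continuous and, by Step 1, represents $g$ there. Letting $r'\to\infty$ in (21) and using (20) gives (14). The case $r=0$, where $g_0=0$, gives the bound on $|g(x)|$.

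*Step 4.* Let $\hat h\in L^1$. By (11), $|f|$ is bounded by a multiple of the convolution of $|\hat h|\in L^1$ with $(1+|\cdot|)^{-1}\in L^2$. Hence $f\in L^2$. By Plancherel's theorem, $e^{-\gamma x}g_r(x)$ converges in $L^2$ to some function $G$. For $\phi\in\mathcal D$ we have $e^{\gamma x}\phi(x)\in L^2$, and so

$$
\langle g,\phi\rangle=\int_{\mathbb R}e^{\gamma x}G(x)\,\phi(x)\,dx,
$$

with an absolutely convergent integral. Thus $g$ is the locally integrable function $e^{\gamma x}G(x)$. Taking $\phi=p_t$ and using Step 2, we obtain $\mathbb E g(X_t)=\mathbb E h(X_t)$. By Steps 1 and 3, $g$ has a version that vanishes on $(-\infty,0)$, is continuous on $(0,\infty)$, and grows at most exponentially at infinity. ∎

**Proof of Corollary 1.** The estimates (20) and (21) use only the integrability of $\hat h$. Apply them to $\hat h\,\mathbf 1_{\{|z|>R\}}$, with $(0,r)$ in place of $(r,r')$. This gives

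$$
|g_r(x)-g_{r,R}(x)|\le C\,\frac{e^{\gamma x}}{x}\int_{|z|>R}|\hat h(z)|\,dz ,
$$

and it remains to add (14). ∎
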